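\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Remark}
\newtheorem{ejplo}[thm]{Example}

\begin{document}

\title{Semigroups at infinity of plane curves in the wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the semigroup of a plane curve with one branch at infinity when the characteristic $p$ is one of those excluded by the Abhyankar--Moh theorem. We give an exact formula for a large class of such curves. As a consequence, for every $p$, the number of minimal generators can equal the multiplicity minus one, it can grow linearly with the genus, and curves of degree at most $m$ have $2^{\Theta(m)}$ different semigroups. The first value is the largest possible, and the other two have the largest possible order. All the examples are Weierstrass semigroups of plane curves without affine singularities.
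\end{abstract}

\section{Introduction}

The construction and decoding of one-point algebraic geometry codes require the Weierstrass semigroup $\Gamma_P$ at a rational point $P$. Campillo and Farr\'an \cite{CF} obtain it from a plane model $\Upsilon$ whose only branch at infinity is $P$. They first find the semigroup $S_P\subseteq\Gamma_P$ of pole orders of polynomials, and then enlarge it by means of an integral basis. With $m=\deg\Upsilon$ and $n=m-e_P(\Upsilon)$, where $e_P(\Upsilon)$ is the multiplicity at $P$, their main theorem assumes
\begin{quote}
(H) the characteristic does not divide both $m$ and $n$.
\end{quote}
Under (H), the theorem of Abhyankar and Moh \cite{AM} shows that $S_P$ is telescopic, hence a complete intersection. If it has multiplicity $e$ and genus $g$, it therefore has at most $1+\log_2e\le1+\log_2(g+1)$ minimal generators. Only $2^{O(\log^2m)}$ semigroups then occur in degree at most $m$.

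We call the case in which (H) fails \emph{wild}. The description of $S_P$ in the wild case, even when $S_P=\Gamma_P$, is stated as an open problem in \cite[Section 3.2]{CF}, and (H) is still assumed in recent accounts such as \cite{GMMM}. For an individual curve the semigroup can be found by general algorithms \cite{Hess,MM}, but these do not tell which semigroups occur. One knows that $S_P$ is always symmetric. The wild example of \cite{CF} is still telescopic. On the other hand, the smallest Ree curve has a semigroup with $132$ generators \cite{ED}, and after a field extension it has a plane equation $A(Y)=f(X)$ with $A$ additive.

The first aim of this paper is a formula for $S_P$ with no hypothesis on the characteristic (theorem \ref{formula}). The Abhyankar--Moh semigroups are built by steps $S\mapsto dS+\delta\N$. We show that in a wild step certain finite sets $\Delta_j\subset S$ are removed and their mirror images are added. The formula covers, among others, the curves with $\gcd(m,n)=p$ and $n\nmid m$ whose genus exceeds an explicit bound. For $p=2$ no bound is needed.

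The second aim is to determine how large wild semigroups can be. In every fixed characteristic $p>0$ we prove the following.
\begin{itemize}
\item $S_P$ can have $e-1$ minimal generators, with $e$ arbitrarily large (theorem \ref{maxgen}). No symmetric semigroup of multiplicity $e\ge3$ has more.
\item $S_P$ can have at least $c_pg$ minimal generators, with $c_p>0$ fixed and $g$ arbitrarily large (theorem \ref{lingen}). No semigroup has more than $g+1$.
\item The number of semigroups $S_P$ in degree at most $m$ lies between $2^{m/(4p)-3}$ and $2^{10m+O(\log^2m)}$ (theorems \ref{lower} and \ref{upper}).
\end{itemize}
Thus a general description in the manner of Abhyankar and Moh, by $O(\log m)$ integers of size $m^{O(1)}$, does not exist. An order of $m$ bits is necessary and sufficient. We do not obtain an arithmetical characterization of all the semigroups which occur.

Our tool is MacLane's key polynomials \cite{Mac}, which are allowed to contain negative powers of $X$. Mondal \cite{Mon} showed that over $\mathbb C$ such key forms correspond to non-algebraic compactifications of the plane. In characteristic $p$ they do come from curves, because a power of Frobenius kills the obstruction. That principle goes back to Artin \cite{Art} and Keel \cite{Keel}.

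\section{Weierstrass semigroups and plane models}

Let $\F$ be a perfect field, $K=\F((1/X))$ and $R=K[Y]$. The word \emph{polynomial} is reserved for elements of $\F[X,Y]$. A polynomial $F_0$, monic of degree $N$ in $Y$, is \emph{unibranch} if $L=R/(F_0)$ is a field with ramification index $N$ over $K$. This means that the curve $F_0=0$ has a single branch $P$ at infinity, and that this branch is rational.

Let $\rho:L\to\Z\cup\{-\infty\}$ be the pole order at $P$, called simply the \emph{order}. Then $\rho(X)=N$, and $L=\F((1/t))$ with $\rho(t)=1$. The degree of the curve is $\max\{\rho(X),\rho(Y)\}$. After a linear change, a curve $\Upsilon$ as in the introduction has a unibranch equation with $N=m$ and, if $m>1$, with $\rho(Y)=n<m$.

We identify $L$, as a vector space, with $V=\{u\in R\mid\deg_Yu<N\}$. Set
$$V_{\le r}=\{u\in V\mid\rho(u)\le r\},\qquad W=V\cap\F[X,Y].$$
The \emph{semigroup at infinity} of the curve is $S=\rho(W\setminus\{0\})\subseteq\N$. It does not change when $\F$ is extended. It is contained in $\Gamma_P$, with equality if the affine curve is smooth. The elements of $W$ of order $0$ are the non-zero constants.

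Let $\res(u)$ be the coefficient of $X^{-1}Y^{N-1}$ in $u\in V$. This functional is continuous, so there is a least order $l$ of an element on which it does not vanish. It is then non-zero on every element of order $l$. We need the following form of a standard duality (compare \cite{Sat}), where products are taken in $L$.

\begin{prop}\label{dual}
For $u\in V$ and $r\in\Z$, one has $u\in W+V_{\le r}$ if and only if $\res(uf)=0$ for all $f\in W$ with $\rho(f)+r<l$. Moreover, $s\in S$ if and only if $l-s\notin S$. Thus $S$ is symmetric, with last gap $l$ and genus $(l+1)/2$.
\end{prop}

\begin{proof}
The coefficients of $Y^{N-1}$ in $Y^{i+j}\bmod F_0$, for $0\le i,j<N$, form a matrix over $\F[X]$ of determinant $\pm1$. Hence every continuous $\F$-linear functional on $L$ has the form $u\mapsto\res(uf)$, and it vanishes on $W$ exactly when $f\in W$. It vanishes on $V_{\le r}$ exactly when $\rho(f)+r<l$. Since $W+V_{\le r}$ is an open subspace, the first assertion follows.

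Now let $\rho(u)=s$. Then $s\in S$ if and only if $u\in W+V_{\le s-1}$. By the first assertion, this happens if and only if $W$ has no element of order $l-s$.
\end{proof}

\begin{defi}
An integer $\kappa$ is a \emph{contact bound} for $F_0$ if, for all $u,v\in V$, the quotient $Q$ of $uv$ by $F_0$ in $R$ satisfies $\rho(Q)+\kappa\le\rho(u)+\rho(v)$.
\end{defi}

Given a contact bound, define the \emph{weight} on $R$ by
$$\omega\Big(\sum u_iF_0^i\Big)=\max_i\{\rho(u_i)+i\kappa\}\qquad(u_i\in V).$$
It satisfies $\omega(GH)\le\omega(G)+\omega(H)$.

\begin{ejplo}\label{binom}
Let $F_0=Y^a-cX^b$, with $c\ne0$ and $\gcd(a,b)=1$. Then $\rho(X^iY^j)=ai+bj$, $S=\langle a,b\rangle$ and $l=ab-a-b$. The integer $\kappa=ab$ is a contact bound, and $\omega$ is the weighted degree.
\end{ejplo}

\section{Computing the semigroup at infinity}

Throughout this section $F_0$ is unibranch, with contact bound $\kappa$ and with $N,\rho,V,W,S,l$ as above. We study the curves whose equation is close to a power of a perturbation of $F_0$.

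\subsection{Key polynomials}

Fix an integer $w<\kappa$ and an element $\eta\in V_{\le w}$, and set
$$\varphi=F_0-\eta .$$
Every $G\in R$ has a unique expansion $G=\sum G_i\varphi^i$ with $G_i\in V$. We call the $G_i$ the \emph{coefficients} of $G$. For $u\in V$, the binomial formula gives
\begin{equation}\label{close}
\omega(uF_0^i-u\varphi^i)\le\rho(u)+i\kappa-(\kappa-w).
\end{equation}
Consequently the weight can also be read from the coefficients:
\begin{equation}\label{weight}
\omega(G)=\max_i\{\rho(G_i)+i\kappa\}.
\end{equation}
In particular, if $u,v\in V$ and $uv=\theta+Q\varphi$ with $\theta,Q\in V$, then
\begin{equation}\label{prod}
\rho(Q)\le\rho(u)+\rho(v)-\kappa,\qquad\text{and}\qquad\theta=uv+Q\eta\ \text{ in }L.
\end{equation}

\begin{prop}\label{reduce}
\begin{description}
\item[(i)] The last non-zero coefficient of a non-zero polynomial has order in $S$.
\item[(ii)] Let $G\in R$ and $j\ge0$. There is a polynomial $H$, with $\deg_YH<jN$ and $\omega(H)\le\omega(G)$, such that the coefficients of $G-H$ of index less than $j$ have order at most $l$.
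\end{description}
\end{prop}

\begin{proof}
Polynomials are the sums of terms $\gamma F_0^i$ with $\gamma\in W$. By (\ref{close}) and (\ref{weight}), the last coefficient of such a term has index $i$ and has the same leading term in $L$ as $\gamma$. This gives (i).

If $\rho(G_i)>l$, then $\rho(G_i)\in S$. Subtracting a suitable $\gamma F_0^i$, of weight $\rho(G_i)+i\kappa\le\omega(G)$, lowers $\rho(G_i)$ and leaves the coefficients of higher index unchanged. Doing this repeatedly, for $i=j-1,\ldots,0$ in turn, gives (ii).
\end{proof}

Now fix coprime integers $d\ge2$ and $\delta$ with $\delta<d\kappa$, and set
$$\mu(G)=\max_i\{d\rho(G_i)+i\delta\}.$$

\begin{defi}
A polynomial $F$ is \emph{of type} $(\varphi,d,\delta)$ if $F=\varphi^d+\sum_{i<d}A_i\varphi^i$ with $A_i\in V$, where $\rho(A_0)=\delta$ and $d\rho(A_i)+i\delta<d\delta$ for $0<i<d$.
\end{defi}

The next two propositions belong to MacLane's theory. We prove them in the form that will be used.

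\begin{prop}\label{type}
A polynomial $F$ of type $(\varphi,d,\delta)$ is unibranch, and its pole order agrees with $\mu$ on elements of degree less than $dN$ in $Y$. It has contact bound $d\delta$, and the last gap of its semigroup is $dl+(d-1)\delta$.
\end{prop}

\begin{proof}
For $G\ne0$, let $\ini(G)\in\F[t,t^{-1},Z]$ be the sum of the terms $c_it^{\rho(G_i)}Z^i$ over the indices attaining $\mu(G)$, where $c_it^{\rho(G_i)}$ is the leading term of $G_i$ in $L$. In (\ref{prod}), $\theta$ has the same leading term as $uv$ because $w<\kappa$, and $\mu(Q\varphi)<\mu(\theta)$ because $\delta<d\kappa$. Therefore
$$\mu(GH)=\mu(G)+\mu(H),\qquad\ini(GH)=\ini(G)\ini(H).$$
Also $\ini(F)=Z^d+ct^\delta$ with $c\neq0$.

Let $G,H\neq0$ have degree less than $dN$, and let $GH=QF+G'$ be the division by $F$. If $\mu(QF)>\mu(GH)$, then $\ini(G')=-\ini(Q)\ini(F)$, which is impossible since $\deg_Z\ini(G')<d$. Hence
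\begin{equation}\label{quot}
\mu(Q)+d\delta\le\mu(G)+\mu(H),
\end{equation}
and $\mu(G')\le\mu(GH)$. Since $\gcd(d,\delta)=1$, both $\ini(G)$ and $\ini(H)$ are monomials. Thus $\ini(F)$ does not divide $\ini(GH)$, and $\mu(G')=\mu(G)+\mu(H)$.

It follows that $R/(F)$ is a field on which $-\mu$ is a valuation, with value group $\Z$ and $\mu(X)=dN$. The contact bound is (\ref{quot}). Finally, the coefficient of $X^{-1}Y^{dN-1}$ in $G$ is $\res(G_{d-1})$, so proposition \ref{dual}, applied to $F$, gives the last gap.
\end{proof}

In particular, $F$ can in turn play the role of $F_0$.

\begin{prop}\label{all}
Let $F$ be unibranch, and let $X$ and $Y$ have pole orders $m=da$ and $n=db<m$ on $F=0$, where $d=\gcd(m,n)$ is prime. Then $F$ is of type $(\varphi,d,\delta)$ for some $\varphi$ and $\delta$, with $F_0=Y^a-cX^b$ and $\kappa=ab$.
\end{prop}

\begin{proof}
Let $\rho_F$ be the pole order on $R/(F)$, and choose $c\ne0$ so that $\rho_F(F_0)<dab$. The monomials $X^iY^j$ with $j<a$ have distinct orders, so $\rho_F=d\rho$ on $V$. The subspace $V$ of $R/(F)$ is closed and does not contain $F_0$. Hence some $\eta\in V$ minimizes $\delta=\rho_F(F_0-\eta)$. Then $\delta<dab$ and $\rho(\eta)<ab$. Moreover $d\nmid\delta$, since $\rho_F$ takes every value of $d\Z$ on $V$.

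Write $F=\varphi^d+\sum_{i<d}A_i\varphi^i$. The non-zero terms of the sum have orders $d\rho(A_i)+i\delta$, which are distinct modulo $d$. The largest of them must equal $\rho_F(\varphi^d)=d\delta$, so it is the one with $i=0$.
\end{proof}

\begin{nota}\label{smooth}
By proposition \ref{type}, the semigroup of $F$ depends only on its type. If $N\geq 2$ and $\delta>\max\{\rho(X),\rho(Y)\}$, then $F+c_1X+c_2Y+c_3$ has the same type as $F$. These curves are hyperplane sections of the smooth surface $T=F(X,Y)$, so a general one is smooth by Bertini's theorem. Thus one can arrange $S_P=\Gamma_P$, after a finite extension of $\F$ if $\F$ is finite. The two inequalities hold in the last step of each construction in section 4.
\end{nota}

\subsection{A formula for the semigroup}

From now on we assume $S\ne\N$, that is, $l>0$.

\begin{defi}
For $j\ge1$, an element $s\in S$ is \emph{$j$-regular} if there is a polynomial $G=\sum_{i\le j}G_i\varphi^i$ with $\rho(G_j)=s$ and $\rho(G_{j-1})<s+\delta/d$. Let $\Delta_j$ be the set of elements of $S$ which are not $j$-regular, and let $\Delta_0=\emptyset$.

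Let $\Delta$ be the set of $s\in S$ for which no $\gamma\in W$ of order $s$ satisfies
\begin{equation}\label{hankel}
\res(\eta\gamma f)=0\quad\text{for all $f\in W$ with }\rho(f)+s<l-\delta/d .
\end{equation}
\end{defi}

Proposition \ref{reduce} (ii), applied to $\gamma F_0^j$, shows that
\begin{equation}\label{small}
\Delta_j\subseteq[0,\,l-\delta/d).
\end{equation}
If the numbers $\res(\eta f)$ are regarded as syndromes, $\Delta$ is the set of rows containing a discrepancy in the known part of the syndrome matrix, as in the algorithm of Feng and Rao \cite{FR}.

\begin{thm}\label{formula}
In any characteristic, the following hold.
\begin{description}
\item[(i)] If $2\delta>dl$, a polynomial of type $(\varphi,d,\delta)$ exists if and only if $0\notin\Delta_d$.
\item[(ii)] If $2\delta>dl$ or $d=2$, the semigroup of any polynomial of type $(\varphi,d,\delta)$ is
\begin{equation}\label{main}
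S_P=\bigcup_{j=0}^{d-1}\,(j\delta+dT_j),\qquad T_j=(S\setminus\Delta_j)\cup(l-\Delta_{d-1-j}).
\end{equation}
\item[(iii)] If $2w-\kappa<\delta/d$, then $\Delta_j=\emptyset$ when $j=0$ in $\F$, and $\Delta_j=\Delta$ otherwise.
\end{description}
\end{thm}

\begin{proof}
Let $s$ be $j$-regular, and suppose that $2\delta>dl$ or $j=1$. By proposition \ref{reduce} (ii), the polynomial $G$ in the definition can be chosen with $\rho(G_i)\le l$ for $i\le j-2$. Then
\begin{equation}\label{dom}
d\rho(G_i)+i\delta<ds+j\delta\qquad\text{for all }i<j.
\end{equation}

(i) A polynomial of the given type shows that $0$ is $d$-regular. Conversely, take $G$ as in (\ref{dom}), with $j=d$ and $s=0$. Its top term $\gamma F_0^d$ has $\rho(\gamma)=0$, so we may assume $\gamma=1$, and then $G_d=1$. Since $\delta>l$, there is an element of $W$ of order $\delta$. Adding it to $G$ gives the required polynomial.

(ii) Clearly $dS\subseteq S_P$. For $1\le j<d$ and $s\in S\setminus\Delta_j$, (\ref{dom}) gives $j\delta+ds\in S_P$.

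Now let $s\in\Delta_j$, and suppose that $\mu(G)=j\delta+ds$ for a polynomial $G$ with $\deg_YG<dN$. The maximum defining $\mu(G)$ is attained only at the index $j$. Since $s$ is not $j$-regular, the last non-zero coefficient of $G$ has index greater than $j$. This is impossible if $d=2$. If $2\delta>dl$, proposition \ref{reduce} (i) gives $\mu(G)\ge(j+1)\delta$, whereas $ds<dl-\delta<\delta$ by (\ref{small}). So in both cases $j\delta+ds\notin S_P$. As $S_P$ is symmetric with last gap $l'=dl+(d-1)\delta$, it follows that $(d-1-j)\delta+d(l-s)\in S_P$.

Thus $S_P$ contains the union in (\ref{main}). By the symmetry of $S$, one has $s\in T_j$ if and only if $l-s\notin T_{d-1-j}$. Hence the union contains exactly one of $x$ and $l'-x$, for each $x\in\Z$. The same is true of $S_P$, so the two sets are equal.

(iii) Let $j\geq1$ and $\varepsilon=\kappa-w$. A polynomial of degree less than $(j+1)N$ in $Y$ has the form
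$$G=\gamma F_0^j+\gamma'F_0^{j-1}+H,\qquad\gamma,\gamma'\in W,\quad\deg_YH<(j-1)N.$$
The term $H$ does not contribute to $G_j$ or $G_{j-1}$, and $\rho(G_j)=\rho(\gamma)$. Call this order $s$. The binomial formula gives
$$\omega(\gamma F_0^j-\gamma\varphi^j-j\gamma\eta\varphi^{j-1})\le s+j\kappa-2\varepsilon .$$
Together with (\ref{close}), (\ref{weight}) and (\ref{prod}), this shows that in $L$
$$G_{j-1}=j\gamma\eta+\gamma'+E,\qquad\rho(E)\le\max\{s+w,\rho(\gamma')\}-\varepsilon .$$
If $\rho(\gamma')>s+w$, then $G_{j-1}$ and $j\gamma\eta+\gamma'$ have the same order. Otherwise $\rho(E)\le s+2w-\kappa<s+\delta/d$. In either case $G_{j-1}$ has order less than $s+\delta/d$ if and only if $j\gamma\eta+\gamma'$ does.

Therefore $s$ is $j$-regular if and only if $j\gamma\eta\in W+V_{\le s+\lfloor\delta/d\rfloor}$ for some $\gamma\in W$ of order $s$. This is automatic when $j=0$ in $\F$. Otherwise it is equivalent to (\ref{hankel}), by proposition \ref{dual}.
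\end{proof}

\begin{nota}
Assume both $2\delta>dl$ and $2w-\kappa<\delta/d$. If $d\ne0$ in $\F$, a curve exists only when $0\notin\Delta$. This forces $\Delta=\emptyset$, and (\ref{main}) becomes the Abhyankar--Moh step $S_P=dS+\delta\N$. If $d=0$ in $\F$, a curve exists for every $\eta$.
\end{nota}

\begin{ejplo}
The wild example of \cite{CF} is $F=Y^8+Y+X^{10}+X^3$ over $\F_2$. Take $F_0=Y^4+X^5$, so that $X=t^4$, $Y=t^5$, $S=\langle4,5\rangle$, $l=11$ and $\kappa=20$. With $\eta=Y^2/X=t^6$ one has
$$F=\varphi^2+X^{-2}\varphi+(Y+X^{-3}Y^2),$$
which is of type $(\varphi,2,5)$. Since $\res(\eta f)$ is the coefficient of $t^5$ in $f$, we get $\Delta_1=\Delta=\{0,5\}$. Hence
$$S_P=2\,(S\cup\{6,11\})\ \cup\ \big(5+2\,(S\setminus\{0,5\})\big)=\langle8,10,12,13\rangle .$$
\end{ejplo}

The next case of the theorem is a purely arithmetical operation, which can be iterated.

\begin{coro}\label{step}
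Let $\F$ have characteristic $p>0$, and let $\sigma\in S$ satisfy $2\sigma<l-1$ and $l-\sigma<\kappa$. Set $\delta=p(l-\sigma)-1$. There is a unibranch polynomial of degree $pN$ in $Y$, with contact bound $p\delta$, whose semigroup is given by (\ref{main}) with $d=p$ and
$$\Delta_1=\cdots=\Delta_{p-1}=\{s\in S\mid\sigma-s\in S\}.$$
\end{coro}

\begin{proof}
Take $\eta$ of order $w=l-\sigma$. Then $\delta<p\kappa$, $2\delta>pl$ and $2w-\kappa\le w-1<\delta/p$, so all three parts of theorem \ref{formula} apply. The range in (\ref{hankel}) is $\rho(f)+s\le\sigma$. In this range $\res(\eta\gamma f)\ne0$ exactly when $\rho(f)+s=\sigma$, which identifies $\Delta$.
\end{proof}

\section{The size of wild semigroups}

All the curves constructed in this section are defined over $\F_p$, hence over every field of characteristic $p$.

\subsection{Generators and multiplicity}

Let $S$ be symmetric, of multiplicity $e\ge3$, and set $\tau=l+e$. The Ap\'ery set of $S$ related to $e$ consists of the $e$ elements $s\in S$ with $s-e\notin S$, or equivalently with $\tau-s\in S$. It contains all the minimal generators except $e$, and neither $0$ nor $\tau$ is a minimal generator. Hence $S$ has at most $e-1$ minimal generators. It has exactly $e-1$ if $\tau$ is not a sum of three non-zero elements of $S$.

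\begin{thm}\label{maxgen}
For every prime $p$, every $r\ge1$ and $a\in\{2,3\}$, there is a plane curve over $\F_p$ with one branch at infinity such that $S_P$ has multiplicity $e=ap^r$ and $e-1$ minimal generators.
\end{thm}

\begin{proof}
Choose $b>a(2r+3)$ prime to $a$. For $i=0,\ldots,r$ we construct a unibranch polynomial of degree $e=ap^i$ in $Y$, with semigroup $S$, last gap $l$ and contact bound $\kappa$, such that, with $\tau=l+e$:
\begin{description}
\item[(a)] $\tau>(2r+3)e$, and every element of $S$ in $[0,(r+1)e]$ is a multiple of $e$;
\item[(b)] $l-ie<\kappa$;
\item[(c)] $\tau$ is not a sum of three non-zero elements of $S$.
\end{description}
For $i=r$, properties (a) and (c) prove the theorem. For $i=0$ take $Y^a-X^b$. Here $\tau$ is $b$ or $2b$, and the non-zero Ap\'ery elements are at least $b$, so (a), (b) and (c) hold.

Suppose they hold for some $i<r$. By (a) and (b), corollary \ref{step} applies with $\sigma=ie$, and $\Delta=\{0,e,\ldots,ie\}$. Denote the new data by primes. Then
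$$e'=pe,\qquad\delta=p(l-ie)-1,\qquad\tau'=p\tau+(p-1)\delta,\qquad\kappa'=p\delta .$$
By (a), the elements of $l-\Delta$ are at least $\tau-(i+1)e>(r+3)e$. It follows that $\delta>(r+1)e'$, and (a) for $S'$ is read from (\ref{main}). Property (b) follows from $l'-\kappa'=ie'+1<(i+1)e'$.

For (c), suppose that $\tau'=\sum_{k=1}^3(j_k\delta+ps_k)$, with non-zero summands, $0\le j_k<p$ and $s_k\in T_{j_k}$. All the $s_k$ are positive, since $0\notin T_j$ for $j\ge1$. The sum of the $j_k$ is $p-1$ or $2p-1$. The second value would give $\sum s_k=\tau-\delta$, which is negative because $\delta\ge2\tau-2re-1>\tau$. Hence $\sum s_k=\tau$.

By (c) for $S$, one of the $s_k$, say $s_1$, lies in $l-\Delta$. Then $s_2+s_3\le(i+1)e$, so $0<s_2<(i+1)e$. By (a) this forces $s_2\in\Delta$, and therefore $j_2=0$. The second summand is thus a positive multiple of $e'$. This gives $l'=\tau'-e'\in S'$, a contradiction.
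\end{proof}

\subsection{Generators and genus}

The preceding curves have genus at least quadratic in $e$. To make it linear we use a step in which $d$ is a large power of $p$ while $\delta$ stays bounded. The next proposition provides the curves.

\begin{prop}\label{frob}
In the setting of section 3, let the characteristic be $p$, and let $d$ be a power of $p$. Assume $0<w<\kappa$ and $\delta(\kappa-w)\ge l\kappa$. Then a polynomial of type $(\varphi,d,\delta)$ exists for every $\eta\in V_{\le w}$.
\end{prop}

\begin{proof}
We have $F_0^d=\varphi^d+\eta^d$, with $\deg_Y\eta^d<dN$ and $\omega(\eta^d)\le dw$. Proposition \ref{reduce} (ii), applied to $\eta^d$, gives a polynomial
$$G=\varphi^d+\sum_{i<d}G_i\varphi^i,\qquad\rho(G_i)\le l,\qquad\rho(G_i)+i\kappa\le dw .$$
If $\rho(G_i)\le0$, then $d\rho(G_i)+i\delta<d\delta$. Otherwise $i<dw/\kappa$, and $d\rho(G_i)+i\delta<dl+d\delta w/\kappa\le d\delta$. Since $\delta>l$, we can add to $G$ an element of $W$ of order $\delta$.
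\end{proof}

Next we need a $\varphi$ for which no power of Frobenius produces a polynomial of small order. This is similar in spirit to Totaro's nef line bundles over finite fields which are not semi-ample \cite{Tot}. Set
$$h=p+2,\qquad a=p+1,\qquad b=1+p^2+p^4+\cdots+p^{2h-2}.$$
Then $b\equiv1\pmod a$ and $ab=1+p+\cdots+p^{2h-1}$.

\begin{prop}\label{nopencil}
Over $\F_p$, let $F_0=Y^a-X^b$, and let $\eta=Y/X^{(b-1)/a}$, which has order $1$. Then every non-constant polynomial has a coefficient of positive order in its expansion in powers of $\varphi=F_0-\eta$.
\end{prop}

\begin{proof}
Here $\kappa=ab$. For $s\in\Z$, let $M_s$ be the monomial $X^iY^j$ with $i\in\Z$, $0\le j<a$ and $ai+bj=s$. The \emph{leading form} of a non-zero element of $R$, that is, its homogeneous part of highest weight, is a unique linear combination of the products $M_sF_0^k$. The leading form of a polynomial involves only indices $s\in S$. If all the coefficients of $U\in R$ have negative order, the leading form of $U$ involves only indices $s<0$. These two kinds of terms cannot cancel. So the leading form of the difference between a polynomial and such a $U$ involves no positive gap $s$ of $S$.

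Suppose that $G$ is a non-constant polynomial with $\rho(G_j)\le0$ for all $j$. Write $G=\sum c_j\varphi^j+U$, with $c_j\in\F_p$ and $U$ as above. By proposition \ref{reduce} (i), $c_j\ne0$ for some $j\ge1$. Consider
$$E=\sum_{j\ge1}c_j(\varphi^j-F_0^j)=\Big(G-\sum_{j\ge0}c_jF_0^j\Big)-U .$$
It suffices to show that $E\neq0$ and that its leading form involves a positive gap.

Write $j=qj'$, with $q$ a power of $p$ and $p\nmid j'$. Since $\varphi^j=(F_0^q-\eta^q)^{j'}$, the leading form of $\varphi^j-F_0^j$ is $-j'\eta^qF_0^{j-q}$, of weight $j\kappa-q(\kappa-1)$. As $\kappa\equiv1\pmod p$, the largest power of $p$ dividing this weight is $q$. The weight therefore determines $q$, and then $j$. Hence the leading form of $E$ is a non-zero multiple of $\eta^qF_0^{j-q}$ for a single $j$.

Let $q=p^v$ and $A=\lfloor q/a\rfloor$. Substituting $Y^a=X^b+F_0$ gives
$$\eta^q=\sum_k\binom Ak M_{q-k\kappa}F_0^k .$$
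Take $k=\lfloor q/\kappa\rfloor$. With sums running over non-negative exponents,
$$A=(p-1)(p^{v-2}+p^{v-4}+\cdots),\qquad k=(p-1)(p^{v-2h}+p^{v-4h}+\cdots).$$
By Lucas' theorem, $\binom Ak\equiv1\pmod p$. Moreover $q-k\kappa=p^i$, where $i$ is the remainder of $v$ modulo $2h$. If $i$ is even, then $p^i\equiv b\pmod a$ and $p^i<b$. If $i$ is odd, then $p^i\equiv pb\pmod a$ and $p^i<pb$. In both cases $p^i$ is a gap of $\langle a,b\rangle$.
\end{proof}

\begin{thm}\label{lingen}
For every prime $p$ there is a constant $c_p>0$ with the following property. There are plane curves over $\F_p$ with one branch at infinity such that $S_P$ has arbitrarily large genus $g$ and at least $c_pg$ minimal generators.
\end{thm}

\begin{proof}
\emph{Step 1: a curve of large multiplicity.} Take $a$, $b$ and $\varphi$ from proposition \ref{nopencil}, and set $l_0=ab-a-b$. Fix $\delta_1\ge100ab$ prime to $p$, and let $q\ge\delta_1$ be any power of $p$. By proposition \ref{frob} there is a polynomial of type $(\varphi,q,\delta_1)$.

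For the rest of the proof this polynomial plays the role of $F_0$, and $N,\rho,V,W,S,l,\kappa$ refer to it. By proposition \ref{type}, $N=aq$, $\kappa=q\delta_1$ and $l=ql_0+(q-1)\delta_1$. Thus
$$q\le N\le0.01\kappa,\qquad\kappa\le l\le1.01\kappa .$$
By proposition \ref{nopencil}, every non-zero element of $S$ is at least $q$. By proposition \ref{reduce} (ii), applied in the first step, $S$ contains $j\delta_1+qs$ whenever $0\le j<q$ and $s>l_0$.

Choose a multiple $\sigma$ of $N$ in $[0.05\kappa,0.06\kappa]$, set $r=3\sigma\in S$, and write $\pi(x)=\sharp(S\cap[0,x])$. For $0\le j<0.14q$ one has $j\delta_1+ql_0<r$, so the integer in $[r,r+q)$ congruent to $j\delta_1$ modulo $q$ lies in $S$. Also, $S\cap[0,r]$ contains $S\cap[0,\sigma]$, its translate by $2\sigma$, and the element $\sigma+N$ between them. Hence
\begin{equation}\label{counts}
\pi(r+q-1)-\pi(r)\ge0.14q-1,\qquad\pi(r)\ge2\pi(\sigma)+1 .
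\end{equation}

\emph{Step 2: the second step.} Set
$$w=l-\sigma,\qquad z=l-2r,\qquad d=p^6,\qquad\delta=dz+1 .$$
Then $0<w\le0.96\kappa$ and $0.64\kappa\le z\le0.71\kappa$. It follows that $\delta<d\kappa$, $2\delta>dl$ and $\delta(\kappa-w)>1.6\kappa^2>l\kappa$. So for every $\eta\in V_{\le w}$, with $\varphi=F_0-\eta$, there is a curve of type $(\varphi,d,\delta)$, and its semigroup is given by (\ref{main}).

For $\gamma\in W$, let $\theta(\gamma,\eta)\in V$ be the remainder of $\gamma\eta$ by $\varphi$, which is also the remainder of $\gamma F_0$. An element $s\in S$ is $1$-regular if and only if $\theta(\gamma,\eta)\in W+V_{\le s+z}$ for some $\gamma\in W$ of order $s$. Set $y=r+z-1=l-r-1$, and consider the linear map
$$\Theta_\eta:W\longrightarrow V/(W+V_{\le y}),\qquad\gamma\mapsto\theta(\gamma,\eta).$$
The dimension of its target is the number of gaps greater than $y$. By symmetry this is $\pi(r)$.

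\emph{Step 3: for some $\eta$, the kernel of $\Theta_\eta$ has no non-zero element of order less than $r$.} Fix $\gamma\ne0$ of order $s<r$. Given $\eta,\eta'\in V_{\le w}$, write
$$\gamma\eta=\theta+Q(F_0-\eta),\qquad\gamma\eta'=\theta'+Q'(F_0-\eta').$$
Then $\rho(Q)<s$ by (\ref{prod}), and
$$(\gamma+Q)(\eta-\eta')+(Q-Q')\eta'=(\theta-\theta')+(Q-Q')F_0 .$$
Comparing weights and using $w<\kappa$ gives $\rho(Q-Q')+\kappa\le s+\rho(\eta-\eta')$. Reducing modulo $F_0$ then gives
$$\rho(\theta-\theta')=s+\rho(\eta-\eta').$$
So $\eta\mapsto\theta(\gamma,\eta)$ induces an injection $V_{\le w}/V_{\le y-s}\to V_{\le w+s}/V_{\le y}$. It is a bijection, since these finite sets have the same size.

Choose $\eta$ uniformly among representatives of $V_{\le w}/V_{\le0}$, and note that $y-s>0$. The number of gaps in $(y,w+s]$ is $\pi(r)-\pi(\sigma-s-1)$. Hence $\Theta_\eta(\gamma)=0$ with probability $p^{\pi(\sigma-s-1)-\pi(r)}$. There are fewer than $p^{\pi(r)-1}$ elements $\gamma$ with $\sigma\le s<r$, and fewer than $p^{\pi(\sigma)}$ with $0\le s<\sigma$. By (\ref{counts}), the probability that one of them lies in the kernel is less than
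$$p^{-1}+p^{2\pi(\sigma)-\pi(r)}\le2/p\le1 .$$
This proves the claim. Fix such an $\eta$.

\emph{Step 4: the generators.} If $s<r$, then $s+z\le y$, so $s$ is not $1$-regular by step 3. On the other hand, by (\ref{counts}), the elements of $\ker\Theta_\eta$ of order less than $r+q$ form a space of dimension at least $0.14q-1$. Their orders give at least that many elements $s\in[r,r+q)$, and these are $1$-regular because $s+z>y$.

For each such $s$, the element $\delta+ds\in S_P$ is a minimal generator. Indeed, $s<z$, so $\delta+ds<2\delta$. By (\ref{main}), a non-trivial decomposition would then give $s=s_1+s_0$, with $s_1\in T_1$ and $0\ne s_0\in T_0$. The elements of the sets $l-\Delta_j$ exceed $z$, by (\ref{small}). Hence $s_1\in S\setminus\Delta_1$ and $s_0\in S$. This gives $s_1\ge r$ and $s_0\ge q$, contradicting $s<r+q$.

Finally, $2g-1=dl+(d-1)\delta$ gives $q\le g\le d^2\delta_1q$. Since $d$ and $\delta_1$ do not depend on $q$, the theorem follows.
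\end{proof}

\subsection{The number of semigroups}

The \emph{linear complexity} $\Lambda(\nu)$ of the first $\nu$ terms of a sequence $c_0,c_1,\ldots$ in $\F_p$ is the least $k$ for which there are $\gamma_0,\ldots,\gamma_k$, with $\gamma_k\ne0$, such that
$$\gamma_0c_x+\cdots+\gamma_kc_{x+k}=0\qquad\text{for }0\le x<\nu-k .$$
Such a relation then exists for every larger $k$, and $\Lambda(\nu)\le\nu$. We use the following theorem of Massey \cite{Mas}. If $\Lambda(\nu)>\nu/2$, then $\Lambda(\nu+1)=\Lambda(\nu)$. Otherwise one value of $c_\nu$ gives $\Lambda(\nu+1)=\Lambda(\nu)$, and all the others give $\Lambda(\nu+1)=\nu+1-\Lambda(\nu)$.

\begin{thm}\label{lower}
The plane curves over $\F_p$ of degree at most $m$ with one branch at infinity have at least $2^{m/(4p)-3}$ different semigroups $S_P$.
\end{thm}

\begin{proof}
We may assume $m\ge12p$. Set $a=\lfloor m/p\rfloor-1$, $D=\lfloor(a-3)/2\rfloor$ and $F_0=Y^a-X^{a+1}$. Then $W=\F_p[t^a,t^{a+1}]$, $\kappa=a^2+a$ and $l=a^2-a-1$, and $\res$ is the coefficient of $t^l$. For a sequence $c_0=1,c_1,\ldots,c_D$ in $\F_p$, take
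$$w=l-Da,\qquad\eta=\sum_{k=0}^Dc_kt^{w-k},\qquad d=p,\qquad\delta=p(w-D)-1 .$$
One has $l-\delta/p=D(a+1)+1/p<l/2$, so $2\delta>pl$. Also $2w-\kappa=w-Da-2a-1<\delta/p$. By theorem \ref{formula} there is a curve of type $(\varphi,p,\delta)$. Its degree is $p(a+1)\le m$, and its semigroup determines $T_0=S\cup(l-\Delta)$, hence $\Delta$.

Let us compute $\Delta$. The elements of $S$ below $l-\delta/p$ are the integers $ia+k$ with $0\le k\le i\le D$, and we call $i$ the level. The value $\res(\eta t^x)$ is $c_k$ if $x=Da+k$ with $0\le k\le D$, and is zero otherwise. Let $\gamma\in W$ have order $ia+k$, and let $t^{ia}(\gamma_0+\cdots+\gamma_kt^k)$ be its part of level $i$. The monomials $f$ allowed in (\ref{hankel}) are those of level at most $D-i$. Only those of level $D-i$ impose a condition, namely
$$\gamma_0c_x+\cdots+\gamma_kc_{x+k}=0\qquad(0\le x\le D-i).$$
Therefore $ia+k\in\Delta$ if and only if $\Lambda(D+1-i+k)>k$. Every pair $(\nu,k)$ with $0\le k<\nu\le D+1$ arises as $(D+1-i+k,k)$. So $\Delta$ determines $\Lambda(1),\ldots,\Lambda(D+1)$.

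Given integers $1=\lambda_1<\lambda_2<\cdots<\lambda_u\le(D+1)/2$, Massey's theorem provides a sequence for which $\Lambda$ jumps from $\lambda_{i-1}$ to $\lambda_i$ at $\nu=\lambda_{i-1}+\lambda_i$ and has no other jumps for $2\le\nu\le D+1$. This gives at least $2^{\lfloor(D+1)/2\rfloor-1}\ge2^{m/(4p)-3}$ semigroups.
\end{proof}

The order of the exponent cannot be improved, even if the Weierstrass semigroups of singular models are counted too.

\begin{thm}\label{upper}
At most $2^{10m+O(\log^2m)}$ semigroups occur as $S_P$ or as $\Gamma_P$ for plane curves of degree at most $m$ with one rational branch at infinity, over all perfect fields together.
\end{thm}

\begin{proof}
It suffices to treat degree exactly $m$. Choose coordinates with $\rho(X)=m\ge\rho(Y)$, and let $\Gamma$ be $S_P$ or $\Gamma_P$.

First, for each $r<m$, the semigroup $\Gamma$ has $r+1$ elements in $[0,rm]$ which are distinct modulo $m$. To find them, start from $1,Y,\ldots,Y^r$. While two of these functions have congruent orders, lower the larger order by subtracting $cX^i$ times the other function. The functions remain independent over $\F[X]$ and their orders remain non-negative, so the process stops.

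We can therefore choose $s_1,s_2,\ldots\in\Gamma$ as follows. Let $h_i$ be the order of the subgroup of $\Z/(m)$ generated by $s_1,\ldots,s_i$, with $h_0=1$. While $h_{i-1}<m$, take $s_i\le h_{i-1}m$ outside the previous subgroup. Then $h_i\ge2^i$, so there are at most $m^{2\log_2m}$ possible sequences $(s_i)$. Fix one of them.

For $x\in\Z/(m)$, let $a_x$ be the least element of $\Gamma$ in the class $x$. These Ap\'ery elements determine $\Gamma$. The integers
$$\alpha_i(x)=(a_x+s_i-a_{x+s_i})/m$$
are non-negative, and $\sum_x\alpha_i(x)=s_i\le h_{i-1}m$.

Each $x$ can be written uniquely as $\sum\lambda_is_i$ with $0\le\lambda_i<h_i/h_{i-1}$. Let $E_i$ be the set of the $m/h_{i-1}$ classes with $\lambda_1=\cdots=\lambda_{i-1}=0$. If $\lambda_i$ is the first non-zero digit of $x$, then $x-s_i\in E_i$ and
$$a_x=a_{x-s_i}+s_i-m\,\alpha_i(x-s_i).$$
By induction on $\sum\lambda_i$, the restrictions $\alpha_i|_{E_i}$ determine $\Gamma$.

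With $h=h_{i-1}$, the number of possibilities for $\alpha_i|_{E_i}$ is at most
$$\binom{m/h+hm}{m/h}\le(8h^2)^{m/h}=2^{m(3+2\log_2h)/h}.$$
The function $(3+2\log_2h)/h$ decreases for $h\ge1$, and $\sum_{i\ge0}(3+2i)2^{-i}=10$. So each sequence $(s_i)$ accounts for at most $2^{10m}$ semigroups.
\end{proof}

We close by collecting what replaces the main theorem of \cite{CF} when (H) is dropped.

\begin{thm}
Let $\F$ be a perfect field of characteristic $p>0$. Consider plane curves over $\F$ with a single, rational, branch $P$ at infinity, and let $e$ and $g$ be the multiplicity and the genus of $S_P$.
\begin{description}
\item[(i)] Suppose that $(m,n)=(pa,pb)$, with $a,b\ge2$ coprime, and set $l=ab-a-b$. If $p=2$ or $2g-1>p(p+1)l/2$, then $S_P$ is given by (\ref{main}), with $S=\langle a,b\rangle$, $d=p$ and $\delta=(2g-1-pl)/(p-1)$.
\item[(ii)] For $e\ge3$, the semigroup $S_P$ has at most $e-1\le g$ minimal generators. The value $e-1$ is attained for arbitrarily large $e$, and at least $c_pg$ generators occur for arbitrarily large $g$.
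\item[(iii)] For fixed $p$, the curves of degree at most $m$ have $2^{\Theta(m)}$ different semigroups $S_P$.
\end{description}
If $\F$ is infinite, (ii) and (iii) remain true for curves without affine singularities, for which $S_P=\Gamma_P$.
\end{thm}

\begin{proof}
Part (i) follows from propositions \ref{type} and \ref{all} and theorem \ref{formula}, since the inequality on $g$ is equivalent to $2\delta>pl$. Part (ii) is theorems \ref{maxgen} and \ref{lingen}, and part (iii) is theorems \ref{lower} and \ref{upper}. The last assertion follows from remark \ref{smooth}.
\end{proof}

\end{document}
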